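\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Triple coverings]{Triple coverings of real arrangement complements
and multinets}
\author{Claude}
\date{Autonomous unpublished manuscript}

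\begin{abstract}
We compute the first Betti number of every abelian covering of exponent
three of the complement of a complexified real hyperplane arrangement.
The formula involves only multiple points and multinets. In particular,
this Betti number is determined by the intersection poset. The proof
studies the Euclidean polygons obtained by integrating a holomorphic
$1$-form along exceptional curves.

As an application, a primitive cube root of unity is a monodromy
eigenvalue on the first cohomology of the Milnor fiber of a real
arrangement of rank at least three if and only if the arrangement is a
reduced $3$-multinet.
\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of the complement of a hyperplane arrangement can be
read from its intersection poset \cite{OS}. It is a long-standing problem
whether the same holds for the first Betti number of a finite abelian
covering of the complement, see \cite[Problem 3.5]{Y2}. The best known
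instance is the Milnor fiber.

One source of cohomology is well understood. A multiple point, or a
multinet on a subarrangement, gives a map from the complement to a
punctured sphere \cite{FY}, and one can pull back classes from coverings
of that sphere. The difficulty is to control all other classes. We recall
the results closest to ours.
\begin{itemize}
\item
The mod $2$ Betti numbers of double coverings are combinatorial
(Yoshinaga \cite{Y2}). They can exceed the ordinary Betti numbers, for
which the question is left open there.
\item
If no rank two flat has multiplicity $6,9,12,\dots$, then monodromy
eigenvalues of order three on the first cohomology of the Milnor fiber
come from nets (Papadima and Suciu \cite{PS}; see Libgober \cite{L} for
arrangements with triple points).
\item
For essential line arrangements these eigenvalues have order at most
five, and at most four in the real case (Xie, Yu and Zheng \cite{XYZ}).
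\item
For real line arrangements the eigenspaces can be computed from the
chambers (Yoshinaga \cite{Y1}). It is observed in \cite[\S4.1]{Y1} that
every known real example with non-trivial monodromy is a reduced
$3$-multinet.
\end{itemize}

We solve the problem for real arrangements and coverings of exponent
three, with no hypothesis on the multiplicities of the flats.

\begin{theorem}
\textup{(See Theorem \ref{thm:formula} for the formula.)}
Let $\A$ be a complexified real hyperplane arrangement. The first Betti
number of a $\Z_3^r$-covering of its complement is determined by the
intersection poset and the characteristic class of the covering. It is
the Betti number of the complement plus explicit contributions of the
multiple points and of the multinets on subarrangements.
\end{theorem}

For line arrangements this determines all Betti numbers of these
coverings. The second result proves Yoshinaga's observation for
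eigenvalues of order three.

\begin{theorem}
\textup{(See Theorem \ref{thm:milnor}.)}
Let $F$ be the Milnor fiber of a complexified real central arrangement of
rank at least three. A primitive cube root of unity is a monodromy
eigenvalue on $H^1(F,\C)$ if and only if the arrangement is a reduced
$3$-multinet.
\end{theorem}

We also find that the multiplicities in a real multinet are at most two
(Corollary \ref{cor:multinet}). The formula and the multinet criterion
both fail for complex arrangements (Remark \ref{rem:complex}). We do not
settle combinatorial determinacy for complex arrangements or for other
exponents.

The paper is organized as follows. In \S\ref{sec:general} we recall
coverings and multinets. In \S\ref{sec:forms} we attach polygons to a
holomorphic $1$-form on a triple covering. Euler's formula shows that one
polygon is an equilateral triangle. Comparing neighboring polygons, we
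show that each is a triangle or a rhombus with the same side length. This
produces a multinet. The main theorems are deduced in \S\ref{sec:betti}.

\medskip
\noindent
{\bf Notation and Convention.}
\begin{itemize}
\item $\Z_3=\Z/3\Z$ and $\zeta=e^{2\pi i/3}$.
\item A line $H\subset\CP^2$ is \emph{real} if it is defined by a real
linear form $\alpha_H$. A \emph{vertex} of a line arrangement is a point
on at least two of its lines.
\item An \emph{axis} is a straight line in $\C$ parallel to $1$, $\zeta$
or $\zeta^2$. Two points of $\C$, possibly equal, are \emph{aligned} if
they lie on a common axis.
\end{itemize}

\section{Generalities on coverings and multinets}
\label{sec:general}

Cutting a real arrangement with a generic real plane does not change the
fundamental group of the complement \cite{HL}. The incidences of the
resulting lines, together with the line at infinity in the affine case,
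are determined by the original poset. So from now on $\A$ is an
arrangement of $n$ real lines in $\CP^2$, with complement $M=M(\A)$.

Evaluation on meridians gives
\[
H^1(M,\Z_3)=\Big\{w:\A\to\Z_3\ \Big|\ \sum_H w(H)=0\Big\}.
\]
Let $h^1(w)$ be the dimension of the first cohomology of the rank one
local system on $M$ with monodromy $\zeta^{w(H)}$ around $H$. Connected
$\Z_3^r$-coverings $M^W\to M$ correspond to $r$-dimensional subspaces
$W\subset H^1(M,\Z_3)$, and
\begin{equation}
\label{eq:sum}
b_1(M^W)=n-1+\sum_{w\in W\smallsetminus\{0\}}h^1(w).
\end{equation}

\begin{definition}[\cite{FY}]
Let $\B$ be a set of lines which are not all concurrent, and let
$k\geq3$. A \emph{$k$-multinet} on $\B$ consists of a partition
$\B=\B_1\sqcup\dots\sqcup\B_k$ into unordered classes and positive
integers $\mu_H$ with greatest common divisor $1$, subject to the
following conditions. Here $\X$ is the set of points where lines of
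different classes meet.
\begin{itemize}
\item[(M1)] $d=\sum_{H\in\B_i}\mu_H$ does not depend on $i$.
\item[(M2)] For $p\in\X$, the sum $n_p=\sum_{H\in\B_i,\,H\ni p}\mu_H$
does not depend on $i$.
\item[(M3)] Each $\B_i$ is connected, when two lines are joined if they
meet outside $\X$.
\end{itemize}
The multinet is \emph{reduced} if all $\mu_H=1$.
\end{definition}

By \cite[Theorem 3.11]{FY}, the curves
$Q_i=\prod_{H\in\B_i}\alpha_H^{\mu_H}$ belong to one pencil. This pencil
becomes a morphism with connected fibers after blowing up $\X$, so its
general member is irreducible.

For a vertex $p$ of $\A$, let $m_p$ be the number of lines through $p$,
and let $W_p\subset H^1(M,\Z_3)$ consist of the classes supported on
these lines. For a multinet $\N$ on a subarrangement, let $W_\N$ consist
of the classes which are $c_i\mu_H$ on $\B_i$ and zero on the remaining
lines, where $c_i\in\Z_3$ and $\sum c_i=0$.

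\section{Triple coverings and polygons}
\label{sec:forms}

Throughout this section we fix $w\neq0$. Let $\B$ be the set of lines
with $w(H)\neq0$, and for $H\in\B$ let $\mu_H\in\{1,2\}$ represent
$w(H)$. For a point $p$ put $\mu_p=\sum_{H\in\B,\,H\ni p}\mu_H$. The
triple covering defined by $w$ has the equation
\[
y^3=f:=\prod_{H\in\B}(\alpha_H/\alpha_0)^{\mu_H},
\]
where $\alpha_0$ is any non-zero real linear form.

\subsection{Holomorphic forms and split lines}

Let $X$ be the blow-up of $\CP^2$ at the vertices of $\B$, with
exceptional curves $E_p$. We use the same letter for a line and its
strict transform. Let $Y$ be the minimal resolution of the normalization
of $X$ in the triple covering. Let $\Omega_w$ be the space of holomorphic
$1$-forms on $Y$ of the shape $y\eta$, with $\eta$ a rational $1$-form on
$\CP^2$. The two non-trivial eigenspaces of the deck group on
$H^0(Y,\Omega^1_Y)$ are $\Omega_w$ and $\Omega_{-w}$.

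A line $L\in\A\smallsetminus\B$ is \emph{split} if $3\mid\mu_p$ for all
$p\in L$. Let $I_w$ be the intersection matrix of the split lines on $X$:
\[
(I_w)_{LL'}=1-\#\Big(L\cap L'\cap\bigcup_{H\in\B}H\Big),
\]
where the points are counted in $\CP^2$. The next statement is the real
case of a formula of Artal Bartolo \cite{A}.

\begin{proposition}
\label{prop:decomp}
The matrix $I_w$ is negative semidefinite, and
\[
h^1(w)=\dim\Omega_w+\dim\Omega_{-w}+\dim\Ker I_w.
\]
\end{proposition}

\begin{proof}
Let $Z\subset Y$ be the complement of the preimage of $M$, with
irreducible components $Z_i$. We take the $\zeta$-eigenspace in the exact
sequence
\[
0\to H^1(Y,\C)\to H^1(Y\smallsetminus Z,\C)\to\bigoplus_i\C\cdot Z_i
\to H^2(Y,\C).
\]
The first term contributes $\dim\Omega_w+\dim\Omega_{-w}$. A line of
$\B$, a non-split line, and a curve $E_p$ are each dominated by a single
$Z_i$. The curves of the resolution come from toric singularities and are
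also invariant under the deck group. So only split lines contribute to
the third term.

A split line $L$ misses the branch locus on $X$ and has three disjoint
lifts. Complex conjugation acts on each unbranched real fiber as a
transposition. Hence it preserves exactly one lift $L^{(0)}$, and
$L^{(0)}$ contains the real point over every real point of $L$. Let
$L^{(j)}$ be its translates. Split lines meet only in real points, so
\begin{equation}
\label{eq:lifts}
L^{(j)}\cdot L'^{(k)}=\delta_{jk}(I_w)_{LL'}.
\end{equation}
The classes $\sum_j\zeta^j[L^{(j)}]$ thus have Hermitian Gram matrix
$3I_w$. They are orthogonal to the pull-back of a line. By the Hodge
index theorem the form is negative definite on their span. Therefore the
space of linear relations among them is $\Ker I_w$.
\end{proof}

\begin{example}
\label{ex:form}
Let $Q_1,\dots,Q_s$ be distinct members of a pencil, at finite values
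$t_1,\dots,t_s$ of its parameter $t$. Let $(c_i)$ be $(1,1,1)$ or
$(1,1,2,2)$. The form
\begin{equation}
\label{eq:form}
\prod_{i=1}^s(t-t_i)^{c_i/3-1}\,dt
\end{equation}
is holomorphic on the smooth complete curve $y^3=\prod(t-t_i)^{c_i}$. If
$\prod Q_i^{c_i}$ is $\prod\alpha_H^{\mu_H}$ times a cube, then $Y$ maps
onto this curve and \eqref{eq:form} pulls back to a non-zero element of
$\Omega_w$. In particular, a $3$-multinet $\N$ on $\B$ with
multiplicities $\mu_H$ gives a non-zero form $\xi_\N\in\Omega_w$.
\end{example}

The rest of this section proves the converse.

\begin{theorem}
\label{thm:forms}
Suppose that the lines of $\B$ are not concurrent and that
$\Omega_w\neq0$. Then there is a $3$-multinet $\N$ on $\B$ with
multiplicities $\mu_H$, and $\Omega_w=\C\,\xi_\N$.
\end{theorem}

From now on in this section, lines and vertices are those of $\B$, and
$\B$ is not concurrent. We draw the real picture on the sphere $S^2$
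covering $\RP^2$. Its chambers are convex polygons, each contained in an
open hemisphere.

\subsection{The polygon of a base point}

Since $Y$ is defined over $\R$, the space $\Omega_w$ is spanned by
\emph{real} forms, that is, forms $y\eta$ with $\eta$ defined over $\R$.
Fix a non-zero real form $\xi\in\Omega_w$. Let $\psi$ be a primitive of
$\xi$, viewed as a multivalued function on $M(\B)$. Any two branches
differ by a map $z\mapsto\zeta^jz+b$. Passing to local coordinates on $Y$
gives the following facts.
\begin{itemize}
\item[(P1)]
Let $(u,v)$ be local coordinates on $X$ with $H=\{u=0\}$, centered at a
point of $H$ lying on no $E_p$, or at a point $H\cap E_p$ with
$3\mid\mu_p$. Each branch has the form
\[
\psi=z+u^{\mu_H/3}g(u,v),
\]
with $g$ holomorphic and $z$ constant. We call $z$ the \emph{value} of
$H$ for this branch. The monodromy around $H$ is the rotation by
$\zeta^{\mu_H}$ about $z$.
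\item[(P2)]
Each branch maps each chamber into an axis, since $\xi$ is real there up
to a power of $\zeta$.
\item[(P3)]
If $3\mid\mu_p$, the branches extend holomorphically across $E_p$ away
from the lines.
\end{itemize}

Call a vertex $p$ a \emph{base point} if $3\mid\mu_p$ and $\psi$ is not
constant on $E_p$. If $p$ is not a base point, then all lines through $p$
have the same value for a branch continued near $p$. This is clear if
$3\mid\mu_p$. Otherwise the loop around $E_p$ acts by a non-trivial
rotation and commutes with all local meridians, so their rotations have
the same center.

\begin{lemma}
\label{lem:exist}
There is a base point.
\end{lemma}

\begin{proof}
We argue as in \cite{XYZ}. Suppose there is none. Each component of the
pull-back to $Y$ of a line $H\in\B$ is rational or covers some $E_p$, so
$\xi$ vanishes on it. The closed semipositive form $i\xi\wedge\bar\xi$
then has integral zero over the pull-back of every line of $\CP^2$. Hence
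$\xi=0$, a contradiction.
\end{proof}

Let $p$ be a base point. The circle $E_p(\R)$ cuts $E_p$ into two open
discs. Choose one of them, $E_p^+$, and a branch of $\psi$ on it. Number
the lines through $p$ as $H_1,\dots,H_m$ along the oriented boundary of
$E_p^+$, with indices mod $m$. Let $z_1,\dots,z_m$ be their values. We
call the closed broken line $z_1z_2\dots z_mz_1$ a \emph{polygon of $p$}.
Its sides may have length zero. Other choices change it by an isometry
taking axes to axes; for the other disc this is the reflection principle.

The boundary arc from $H_j$ to $H_{j+1}$ corresponds to two opposite
chamber corners at $p$. By (P2) it is mapped into an axis $\Lambda_j$,
which is unique because $\psi$ is not constant on $E_p$. By (P1), the
axes $\Lambda_{j-1}$ and $\Lambda_j$ meet at $z_j$ at the angle
$\mu_{H_j}\pi/3$. In particular they are distinct. The image of the
boundary differs from the polygon only by backtracking inside the axes.
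So the argument principle gives:
\begin{itemize}
\item[(W)]
The number of preimages in $E_p^+$ of a point outside
$\bigcup\Lambda_j$, counted with multiplicity, is the winding number of
the polygon around that point.
\end{itemize}
Thus the polygon has positive winding number around some point. In
particular it has at least three non-zero sides.

\subsection{One polygon is a triangle}

A corner of a chamber is \emph{active} if it is at a base point and the
corresponding side of the polygon is non-zero. Given a branch on a
chamber, two consecutive walls have different values exactly when the
corner between them is active. So no chamber has exactly one active
corner.

Define a graph $\Sigma$ on $S^2$ whose vertices are the preimages of the
base points. In each chamber, join cyclically consecutive active corners
by geodesic segments; two active corners give one segment. A segment
arising from two chambers is counted once. Each edge is either a side of
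a chamber or has its interior inside a chamber. Hence edges do not cross
each other, and no line crosses the interior of an edge. Every closed
active corner contains an edge starting at its vertex.

The next lemma is an Euler characteristic count in the manner of
Melchior \cite{Me}.

\begin{lemma}
\label{lem:euler}
The graph $\Sigma$ is connected. Some base point $p_0$ has a polygon with
exactly three non-zero sides.
\end{lemma}

\begin{proof}
At a vertex of $\Sigma$ there are at least three pairs of opposite active
corners. So every open half-plane of tangent directions contains a whole
closed active corner, and hence an edge. Thus all angles between
consecutive edges are less than $\pi$. Every face of $\Sigma$ is
therefore locally convex, hence a convex polygon contained in an open
hemisphere. In particular $\Sigma$ is connected.

Consider an angle of a face with $v$ vertices, and suppose that $\rho$
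rays of the arrangement lie strictly inside this angle. Each of these
rays leaves the face through a vertex, so it is a diagonal. Hence
$v\geq\rho+3$ and
\[
1-\frac2v\ \geq\ \phi(\rho):=\frac{\rho+1}{\rho+3}.
\]
By Euler's formula, the sum of $1-2/v$ over all angles of all faces is
$2V-4$, where $V$ is the number of vertices of $\Sigma$. So at some
vertex $p_0$ the sum of $\phi(\rho)$ over the angles is less than $2$.

Suppose that the polygon of $p_0$ has at least four non-zero sides. Then
there are at least eight active corners and eight rays at $p_0$. An edge
lies in at most two corners, and in two only if it runs along a ray. So
the degree $D$ of $p_0$ is at least $4$.
\begin{itemize}
\item
If $D=4$, every edge runs along a ray and no corner contains two edges.
Then $\rho\geq1$ for each angle, and the sum is at least $4\phi(1)=2$.
\item
If $D=5$, then $\sum\rho\geq3$. Since $\phi$ is increasing and concave,
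the sum is at least $4\phi(0)+\phi(3)=2$.
\item
If $D\geq6$, the sum is at least $6\phi(0)=2$.
\end{itemize}
Each case is a contradiction.
\end{proof}

By (W), the polygon of $p_0$ is a non-degenerate triangle. Its sides lie
on axes, so it is equilateral.

\subsection{Neighboring polygons}

A \emph{center} of a polygon is a point aligned with all its vertices.
The next lemma is the main use of the real structure. Relations coming
from the chambers next to a multiple point were used, in the language of
resonant bands, in \cite{Y1,TY}.

\begin{lemma}
\label{lem:lune}
\begin{enumerate}
\item
Each axis $\Lambda_j$ of a polygon contains a center.
\item
Let $p$ and $r$ be distinct base points on the boundary of one chamber.
One can choose polygons of $p$ and $r$, with vertices $z(H)$ indexed by
the lines through these points, as follows. If $H\ni p$ and $H'\ni r$ are
both different from the line $pr$, then $z(H)$ and $z(H')$ are aligned.
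If $pr$ belongs to $\B$, it has the same value in both polygons.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\nu\in S^2$ let $\ell_\nu\subset\RP^2$ be the line $\nu^\perp$, and
let
\[
D_\nu=\{[u+iv]\mid u,v\in\R^3,\ u\times v\in\R_{>0}\nu\}.
\]
This is one of the two open discs bounded by $\ell_\nu$ in its
complexification. These discs fiber $\CP^2\smallsetminus\RP^2$ over
$S^2$. If $\pm a$ are the unit normals of $H\in\B$, the non-real points
of $H$ form $D_a\cup D_{-a}$. If $\nu$ is not a normal of a line of $\B$,
then $D_\nu\subset M(\B)$. A branch on $D_\nu$ then has a value at each
point where $\ell_\nu$ crosses a single line. We use the following
observation.
\begin{itemize}
\item[$(*)$]
Let $q$ be a vertex. Let $\nu\notin q^\perp$ be close to a point of
$q^\perp$ which is not a normal. Then the values of the lines through
$q$, for a branch on $D_\nu$, form a polygon of $q$ if $q$ is a base
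point, and are all equal otherwise.
\end{itemize}
Indeed, $\ell_\nu$ crosses all these lines inside a small ball around
$q$. Radial contraction towards $q$ moves the part of $D_\nu$ in this
ball into one half of $E_q$, and keeps each crossing point on its line.

Let $C$ be a chamber with a corner at $p$. For (2), take the chamber and
the point $r$ of the statement. For (1), let this corner correspond to
$\Lambda_j$, and let $r$ be an interior point of a side of $C$ not
containing $p$. Consider the open lune
\[
S=\{\nu\in S^2\mid \nu\cdot p>0>\nu\cdot r\}.
\]
No line separates $p$ from $r$, so $S$ contains no normal. Hence
$\bigcup_{\nu\in S}D_\nu$ is a contractible subset of $M(\B)$. Fix a
branch $\psi$ on it.

Every line $H$ through $p$ or $r$ has a normal $a$ on $\partial S$. The
disc $D_a\subset H$ is connected and contains no vertex. So by (P1),
$\psi$ tends to a constant $z(H)$ along $D_a$. For every $\nu\in S$ such
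that $x=\ell_\nu\cap H$ is not a vertex, $z(H)$ is also the value of
$\psi|_{D_\nu}$ at $x$. To see this, move $\nu$ to $a$ along the shortest
arc. This arc stays in $S$ until it reaches $a$, and $\ell_\nu$ rotates
about $x$. We can thus follow the branch inside a small neighborhood of
$x$. This also shows that if $pr\in\B$, its two normals give the same
value.

Apply $(*)$ with $\nu\in S$ close to each of the two boundary arcs of
$S$. The values $z(H)$ for $H\ni p$ form a polygon of $p$. In case (2),
those for $H\ni r$ form a polygon of $r$.

Now let $H\ni p$ and $H'\ni r$ be different from $pr$, with normals
$a,a'\in\partial S$. We have $a\cdot p=a'\cdot r=0$ and
$a'\cdot p>0>a\cdot r$. So the open arc from $a$ to $a'$ lies in $S$ and
contains no normal. This means that $H$ and $H'$ are cyclically
consecutive among the lines through $q=H\cap H'$. Apply $(*)$ with $\nu$
close to the midpoint of this arc. We find that $z(H)$ and $z(H')$ are
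equal or are consecutive vertices of a polygon of $q$. In both cases they
are aligned. This proves (2).

In case (1), let $H'$ be the wall containing $r$. The line $pr$ is not in
$\B$, so $z(H')$ is a center. For $\nu\in S$, the line $\ell_\nu$ crosses
the open segment $pr\subset C$. As $S$ is connected, $\psi$ extends
through these crossings to a single branch on $C$. This branch maps $C$
into an axis. Taking the crossing close to $p$ shows that this axis is
$\Lambda_j$. Taking it close to $r$ shows that it contains $z(H')$.
\end{proof}

We need two facts of plane geometry. Let $u\neq v$ be aligned. A point
aligned with both lies on the line $uv$ or is one of the two
\emph{apexes}, the points forming an equilateral triangle with $u$ and
$v$. The two apexes are not aligned with each other, and the only points
of $uv$ aligned with an apex are $u$ and $v$.

Call a polygon \emph{standard of size $s$} if its set of vertices is that
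of an equilateral triangle of side $s$ with sides on axes, or that of a
rhombus made of two such triangles. Consecutive vertices are aligned, so
every non-zero side of a standard polygon has length $s$.

\begin{proposition}
\label{prop:standard}
The polygons of all base points are standard of the same size.
\end{proposition}

\begin{proof}
The polygon of $p_0$ is standard, say of size $s$. Since $\Sigma$ is
connected, it suffices to show that this property passes from $p$ to $r$
along an edge. Choose polygons $P$ of $p$ and $R$ of $r$ as in
Lemma \ref{lem:lune}(2). Choose three vertices $u,v,x$ of $P$ forming an
equilateral triangle of side $s$. If $pr\in\B$, let $x$ be its value.
Then $u$ and $v$ are values of lines other than $pr$. So every vertex of
$R$ is aligned with $u$ and $v$, and hence lies on $uv$ or is an apex.

The polygon $R$ can reach or leave an apex only through $u$ or $v$. If it
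always returned to the point it came from, its winding numbers would
vanish, contrary to (W). So $u$, $v$ and some apex $x'$ are vertices of
$R$. It follows that every center of $R$ is one of $u,v,x'$.

Let $z_j$ be a vertex of $R$ on $uv$. One of the axes
$\Lambda_{j-1},\Lambda_j$ of $R$ differs from $uv$. By
Lemma \ref{lem:lune}(1) it passes through $u$, $v$ or $x'$. Such an axis
can meet $uv$ only at $u$ or $v$. Hence $z_j\in\{u,v\}$, and $R$ is
standard of size $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forms}}

Rescale $\xi$ by a positive constant so that $s=1$. Then the values of
any two walls of a chamber differ by an element of $\Z[\zeta]$.

\smallskip
\emph{Step 1: the partition.}
Choose a real line $\ell_\nu$ through no vertex and a branch on $D_\nu$.
Consecutive crossings on $\ell_\nu$ lie on walls of one chamber. After
adding a constant to $\psi$, the values at all crossings therefore lie in
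$\Z[\zeta]$. The meridians at these crossings generate $\pi_1(M(\B))$ by
Zariski's theorem. By (P1), the monodromy of $\psi$ lies in
\[
\Gamma=\{z\mapsto\zeta^jz+b\mid b\in(1-\zeta)\Z[\zeta]\}.
\]
This group acts trivially on $\Z[\zeta]/(1-\zeta)\cong\Z_3$. So all
values of a line lie in $\Z[\zeta]$ and have the same residue. The
residues partition $\B$ into three classes. Lines of different classes
meet only at base points.

\smallskip
\emph{Step 2: conditions \textup{(M1)} and \textup{(M2)}.}
The quotient $\C/\Gamma$ is a sphere made of two unit triangles. The
lattice $\Z[\zeta]$ maps to three points $t_1,t_2,t_3$, one for each
class, and $\C\to\C/\Gamma$ has local degree $3$ at lattice points. For a
base point $p$, the function $\psi$ induces a non-constant holomorphic
map $\pi_p:E_p\to\C/\Gamma$. Let $n_p$ be its degree.

Let $K$ be the convex hull of a polygon of $p$. It is a unit triangle or
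rhombus. Its only lattice points are its vertices, and its angles are at
most $2\pi/3$. By (W) and the open mapping theorem, $\psi$ maps $E_p^+$
into the interior of $K$. A point of an open boundary arc cannot map to a
vertex of $K$, since the image of a half-disc around it would span an
angle of at least $\pi$. At $H\cap E_p$ we have
$\psi=z+cu^{e+\mu_H/3}+\cdots$ on $E_p$, with $c\neq0$ and an integer
$e\geq0$. The image spans the angle $\pi(e+\mu_H/3)$, so $e=0$. The same
holds for the other half of $E_p$.

Hence $\pi_p^{-1}(t_i)$ consists exactly of the points $H\cap E_p$ with
$H\in\B_i$, and $\pi_p$ has local degree $\mu_H$ there. This is (M2). It
also shows that $\X$ is the set of base points. Summing (M2) along a line
of one class shows that the other two classes have the same total
multiplicity. This gives (M1), and $\sum_{p\in H\cap\X}n_p=d$ for every
$H\in\B$.

By (W), each half of $E_{p_0}$ covers a unit triangle once. So
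$n_{p_0}=1$, and the $\mu_H$ have greatest common divisor $1$.

\smallskip
\emph{Step 3: condition \textup{(M3)}.}
Consider a connected component of $\B_i$. Let $a$ be its total
multiplicity, and $a_p$ the total multiplicity of its lines through
$p\in\X$. Counting intersections with another class, and with the rest of
$\B_i$, we get
\[
\sum_pn_p^2=d^2,\qquad \sum_pa_pn_p=ad,\qquad
\sum_pa_p(n_p-a_p)=a(d-a).
\]
These imply $\sum_p(da_p-an_p)^2=0$. At $p_0$ we get $a=da_{p_0}$. Since
$0<a\leq d$, we have $a=d$. Thus $\B_i$ is connected, and we have a
$3$-multinet $\N$.

\smallskip
\emph{Step 4: the dimension.}
At each corner of a chamber, take the difference of the values of the two
walls for a real primitive on that chamber. These are linear functionals
on the real vector space of real forms in $\Omega_w$. By
Lemma \ref{lem:exist} and (W) their common kernel is zero. By
Proposition \ref{prop:standard}, on any given form those which do not
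vanish have the same absolute value. Evaluating at general forms, we see
that the non-zero functionals agree up to sign. Hence $\dim\Omega_w=1$,
and $\xi_\N$ spans $\Omega_w$.
\qed

\section{Betti numbers and the Milnor fiber}
\label{sec:betti}

\subsection{Pencils containing real lines}

\begin{lemma}
\label{lem:pencil}
Consider a pencil of plane curves of degree at least two with irreducible
general member. Suppose that at least three members are each a product of
real linear forms and a cube. Then there are exactly three such members.
They are the curves $Q_1,Q_2,Q_3$ of a $3$-multinet of real lines with
multiplicities at most two.
\end{lemma}

\begin{proof}
Take three or four such members, and exponents $c_i$ as in
Example \ref{ex:form}. Let $w$ record the multiplicities mod $3$ of the
real lines in $\prod Q_i^{c_i}$. The members are not all cubes, because
the general member is irreducible. So $w\neq0$, and \eqref{eq:form} gives
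a non-zero $\xi\in\Omega_w$. The general integral curves of $\xi$ are the
members of the pencil.

The support of $w$ is not concurrent. Otherwise a general line through
the common point would lift to rational curves on $Y$. The form $\xi$
would vanish on them, and the pencil would have degree one.

By Theorem \ref{thm:forms}, $\xi$ is proportional to $\xi_\N$ for a
$3$-multinet $\N$ with multiplicities at most two. The two forms have the
same integral curves, so our pencil is the pencil of $\N$. The cubes of
the two forms are rational cubic differentials in $t$. Comparing their
poles shows that the chosen members are exactly the three members defined
by $\N$.
\end{proof}

Applying this to the pencil of a multinet, we get the following. The
non-existence of real $4$-nets was known, see \cite{TY}.

\begin{corollary}
\label{cor:multinet}
Every multinet of real lines has three classes, and all its
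multiplicities are $1$ or $2$.
\end{corollary}

\subsection{The first Betti number}

\begin{theorem}
\label{thm:formula}
Let $\A$ be an arrangement of $n$ real lines in $\CP^2$, and let
$W\subset H^1(M,\Z_3)$ be a subspace. Then
\[
b_1(M^W)=n-1+\sum_p(m_p-2)\big(\#(W\cap W_p)-1\big)
+\sum_\N\big(\#(W\cap W_\N)-1\big).
\]
Here $p$ runs over the vertices of $\A$, and $\N$ over the multinets on
non-concurrent subarrangements of $\A$.
\end{theorem}

\begin{proof}
By \eqref{eq:sum}, it suffices to show that for $w\neq0$,
\begin{equation}
\label{eq:h1}
h^1(w)=\sum_{p:\,w\in W_p}(m_p-2)+\#\{\N\mid w\in W_\N\}.
\end{equation}
By Corollary \ref{cor:multinet}, a non-zero element of $W_\N$ has
$(c_1,c_2,c_3)$ equal to $\pm(1,1,1)$ or to a permutation of $(1,2,0)$.
Its support is a union of three or two whole classes, and so is not
concurrent.

Suppose first that the lines of $\B$ all pass through a point $p$. Then
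$M(\B)$ is homotopy equivalent to a sphere with $\#\B$ punctures.
Proposition \ref{prop:decomp}, applied to $\B$, gives
$\dim\Omega_w+\dim\Omega_{-w}=\#\B-2$. The split lines are the other
lines of $\A$ through $p$, and $I_w=0$. Hence $h^1(w)=m_p-2$, which is
\eqref{eq:h1}.

Now suppose that $\B$ is not concurrent, so that $w$ lies in no $W_p$.
The form $\xi_\N$ determines $\N$. So by Example \ref{ex:form} and
Theorem \ref{thm:forms}, $\dim\Omega_w+\dim\Omega_{-w}$ is the number of
multinets for which $w$ has type $\pm(1,1,1)$. It remains to show that
$\dim\Ker I_w$ counts those for which $w$ has type $(1,2,0)$.

The matrix $I_w$ is negative semidefinite, with non-negative entries off
the diagonal. By the Perron--Frobenius theorem, each of its
indecomposable blocks is either definite, or has a one-dimensional kernel
spanned by a positive vector. So we must match these multinets with the
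singular blocks.

Let $w$ have type $(1,2,0)$ for $\N$, so that $\B=\B_1\cup\B_2$. The
lines of $\B_3$ meet $\B$ only in $\X$, and they are split by (M2). On
$X$, the divisor $\sum_{L\in\B_3}\mu_LL$, with the multiplicities of
$\N$, is a connected fiber of the pencil. It has square zero, so it lies
in $\Ker I_w$ by semidefiniteness. Hence $\B_3$ is a singular block.

Conversely, take a singular block. Let $D$ be the effective divisor on
$X$ given by a positive integral kernel vector. By \eqref{eq:lifts}, its
lifts $D^{(0)},D^{(1)},D^{(2)}$ to $Y$ are connected, pairwise disjoint
and of square zero. By the Hodge index theorem their classes are
proportional. We use a theorem of Totaro \cite[Theorem 2.1]{T}: on a
smooth projective variety, three pairwise disjoint connected effective
divisors with proportional cohomology classes are rational multiples of
fibers of a morphism with connected fibers to a smooth curve. Let
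$g:Y\to T$ be this morphism.

The curves contracted by $g$ are those having intersection number zero
with $\sum_jD^{(j)}$. So the deck group acts on $T$. It acts
non-trivially, since it moves $D^{(0)}$. The quotient $T/\Z_3$ is
dominated by $\CP^2$, hence is rational. We obtain a pencil on $\CP^2$
with irreducible general member, and our triple covering is pulled back
from $T\to T/\Z_3$.

Let $t_1,\dots,t_s$ be the branch points of $T\to T/\Z_3$, so that
$s\geq2$. Then $f$ is $\prod(t-t_i)^{c_i}$ times a cube, with
$c_i\in\{1,2\}$ and $3\mid\sum c_i$. Hence the members at
$t_1,\dots,t_s$ are products of lines of $\B$ and cubes, and together
they contain all lines of $\B$. As $\B$ is not concurrent, the pencil has
degree at least two. A further member is supported on the lines of $D$.
By Lemma \ref{lem:pencil} we have $s=2$, and the three members form a
multinet for which $w$ has type $(1,2,0)$.

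Finally, consider any multinet of this type whose third class is the
given block. The general member of its pencil misses $D$ on $X$, so its
preimage lies in fibers of $g$. This multinet therefore has the pencil
just constructed, and it is unique by Lemma \ref{lem:pencil}. This proves
\eqref{eq:h1}.
\end{proof}

\begin{example}
For the largest covering, $W=H^1(M,\Z_3)$, the formula reads
\[
b_1(M^W)=n-1+\sum_p(m_p-2)(3^{m_p-1}-1)+8N,
\]
where $N$ is the number of multinets on non-concurrent subarrangements.
The braid arrangement of six lines has four triple points and $N=1$, so
$b_1(M^W)=45$.
\end{example}

\subsection{The Milnor fiber}

For a central arrangement of rank at least three, a multinet means a
multinet on a generic plane section. This depends only on the rank two
flats.

\begin{theorem}
\label{thm:milnor}
Let $F$ be the Milnor fiber of a complexified real central arrangement of
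$n$ hyperplanes and rank at least three.
\begin{enumerate}
\item
The eigenspace $H^1(F,\C)_\zeta$ has dimension one if the arrangement is
a reduced $3$-multinet, and is zero otherwise.
\item
If $4\nmid n$, then $b_1(F)=n+1$ in the first case and $b_1(F)=n-1$ in
the second.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite{CS}, for $\lambda^n=1$ the space $H^1(F,\C)_\lambda$ is the
first cohomology of the projectivized complement with coefficients in the
local system with monodromy $\lambda$ around every hyperplane. We may
therefore pass to a generic real plane section, whose lines are not
concurrent.

(1) If $3\nmid n$, there is neither an eigenvalue $\zeta$ nor a reduced
$3$-multinet. Otherwise let $w$ be the constant $1$. There are no split
lines. For $-w$ all multiplicities are $2$, which is not allowed in a
multinet, so $\Omega_{-w}=0$ by Theorem \ref{thm:forms}. The claim now
follows from Proposition \ref{prop:decomp}, Example \ref{ex:form} and
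Theorem \ref{thm:forms}.

(2) By \cite{XYZ}, a non-concurrent real line arrangement has no
eigenvalue of order at least five. It remains to exclude $-1$. For even
$n$, use the double covering $y^2=\prod(\alpha_H/\alpha_0)$. As in
Proposition \ref{prop:decomp}, an eigenvalue $-1$ gives a non-zero real
holomorphic $1$-form on its resolution. A primitive maps each chamber
into a horizontal or a vertical line. With these lines as axes,
Lemmas \ref{lem:exist} and \ref{lem:euler} hold with the same proofs.
They give a non-degenerate triangle whose sides have only two directions,
which is impossible.
\end{proof}

\begin{remark}
\label{rem:complex}
The lines must be real. For the nine lines
$(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$, the constant class $w=1$ lies in $W_\N$
for four nets, while $h^1(w)=2$ \cite{PS}. So \eqref{eq:h1} fails.

For the fifteen lines $xyz(x^4-y^4)(y^4-z^4)(z^4-x^4)=0$, the identity
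\[
x^4(y^4-z^4)+y^4(z^4-x^4)+z^4(x^4-y^4)=0
\]
and Example \ref{ex:form} give $H^1(F,\C)_\zeta\neq0$. The double points
force the classes of any $3$-multinet to be these three summands. They
have $4$, $1$ and $1$ lines through $(1:0:0)$, so there is no reduced
$3$-multinet.
\end{remark}

\begin{remark}
The following questions are not answered here.
\begin{itemize}
\item[(1)]
Proposition \ref{prop:decomp} extends to characters of any odd order.
Proposition \ref{prop:standard} uses that there are only three directions
of axes. Is the first Betti number of every abelian covering of odd order
of a real arrangement complement combinatorial?
\item[(2)]
Property (W) has no evident analogue with finite coefficients. Is the
torsion in the first homology of a triple covering of a real arrangement
complement combinatorial?
\end{itemize}
\end{remark}

\end{document}
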